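\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}
\begin{document}

\title{Full Rank, Detectability, and the Folk Theorem with Compact Action Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the folk theorem of Fudenberg, Levine, and Maskin (1994) extends from finite games to games with compact action sets and continuous payoffs. Under its original rank conditions it does not. For every number of players we construct a game that has pairwise full rank at every pure profile, and a full-dimensional set of feasible, individually rational payoffs, but only one perfect public equilibrium payoff at every discount factor. We then show that the folk theorem holds, in exact equilibrium, if deviations remain detectable when the other players mix slightly. This result contains the finite theorem and requires no smoothness or concavity. When there are infinitely many signals, its hypothesis holds for generic monitoring technologies.
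\end{abstract}

\section{Introduction}

Patient players can cooperate without observing one another's actions, provided public information reveals enough about who might have deviated. The central result of this kind is the folk theorem of Fudenberg, Levine, and Maskin (1994), who build on the recursive methods of Abreu, Pearce, and Stacchetti (1990). If the public signal satisfies certain rank conditions, then every payoff in the interior of the feasible and individually rational set arises in a perfect public equilibrium of the repeated game, once the players are patient enough.

Fudenberg, Levine, and Maskin assume that each player has finitely many actions. Fudenberg and Levine (1994) characterize limit payoffs without rank conditions, and Kandori and Matsushima (1998) replace linear independence by conditions on convex hulls. The counterparts of Bernard and Frei (2016) for continuous time, and of Sugaya and Wolitzky (2023) for vanishing precision, also concern finite action sets. Yet effort, quantities, and prices are naturally drawn from infinite sets, and results for such games use special structure. Legros and Matthews (1993) study partnerships with deterministic output, and Williams and Radner (1995) use first-order conditions. Van der Schaar, Xiao, and Zame (2013) treat a class of resource sharing games. Laclau and Tomala (2017) characterize limit payoffs with compact action sets, for deterministic signals and pure strategies. To our knowledge, it has remained open whether the folk theorem holds for general continuous games with noisy signals.

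The question cannot be settled by discretizing. With infinitely many actions, detectability yields transfers under which a target action is almost optimal, but there may be none under which it is exactly optimal. A player's actual best replies are then close to the target, and he may mix among them. His mixing blurs the information that the signal carries about the other players. They may then move further from their own targets, which blurs the information about him.

We show that this feedback can destroy the folk theorem entirely, and we give a condition that rules it out. Our first result is a counterexample for each $n\geq 2$. Pairwise full rank holds at every pure profile, which is more than the finite theorem requires, but every equilibrium yields the static Nash payoff. With three or more players, this payoff is strictly Pareto dominated. Unlike the inefficiency found by Radner, Myerson, and Maskin (1986), the failure is not caused by an inability to tell deviators apart at the profile one wishes to support. Our second result is a folk theorem for arbitrary compact metric action sets and continuous payoffs. It asks that deviations from a target be detectable against all mixed profiles in some neighborhood of the target. In finite games full rank is an open condition, so the neighborhood comes for free. The counterexample shows that in general it cannot be dropped.

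The positive result has two steps. The first uses duality to obtain approximately incentive compatible transfers. Arguments of this kind were used by Rahman (2012) and by Lopomo, Rigotti, and Shannon (2022) for surplus extraction in the setting of McAfee and Reny (1992). Budget-balanced versions for finite games appear in Legros and Matsushima (1991), Kandori and Matsushima (1998), and Rahman and Obara (2010). The second step makes the incentives exact, by choosing the transfers and the mixed profile together as a fixed point. The counterexample uses a game whose equilibria in the absence of a perturbation form a circle, a phenomenon familiar from Kohlberg and Mertens (1986).

Section 2 fixes notation, and section 3 describes the model and the conditions on monitoring. Section 4 contains the counterexamples and section 5 the folk theorem. Section 6 gives applications and lists what remains open. Two proofs are deferred to the appendix.

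\section{Preliminaries}

For a Polish space $B$, let $C_b(B)$ be the bounded continuous functions, $\M(B)$ the finite signed Borel measures, and $\M_0(B)$ the measures of total mass zero. The set $\Delta(B)$ of probability measures carries the weak topology, and $\delta_b$ is the point mass at $b$. We write $\nu\cdot f$ or $f(\nu)$ for $\int f\,d\nu$.

When $B$ is compact, fix a sequence $(f_m)_{m\geq1}$ that is dense in the unit ball of $C(B)$, and put
\[
\langle \nu,\nu'\rangle=\sum_{m\geq 1}2^{-m}f_m(\nu)f_m(\nu'),\qquad \|\nu\|=\langle\nu,\nu\rangle^{1/2}.
\]
This is an inner product on $\M(B)$. It is jointly continuous on $\Delta(B)\times\Delta(B)$, and its norm metrizes $\Delta(B)$. We use two standard facts.

\begin{theorem}[Fan, 1952; Glicksberg, 1952]\label{fg}
A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if its graph is closed and its values are nonempty and convex.
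\end{theorem}

\begin{lemma}\label{sep}
Let $K$ be a compact metric space, and let ${\cal F}\subseteq C(K)$ be nonempty and convex. If $\max F\geq\varepsilon$ for all $F\in{\cal F}$, then some $\rho\in\Delta(K)$ satisfies $\rho\cdot F\geq\varepsilon$ for all $F\in{\cal F}$.
\end{lemma}

To see this, separate ${\cal F}$ from the open convex set $\{F:\max F<\varepsilon\}$. The separating functional is bounded above on that set, so it is positive, and it can be normalized to a probability measure.

\section{Set-up and Detectability Notions}

There are $n\geq2$ players. Player $i$ has a compact metric action set $A_i$ and a continuous expected payoff $g_i:A\to\R$, where $A=\prod_iA_i$. The public signal lies in a Polish space $Y$ and has distribution $\pi(a)$, where $\pi:A\to\Delta(Y)$ is continuous. Let $\A=\prod_i\Delta(A_i)$ be the set of mixed profiles. We extend $g$ and $\pi$ multilinearly to profiles of signed measures.

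The game is repeated with discount factor $\delta\in(0,1)$, and payoffs are discounted averages. A public strategy is a Borel map from past signals to mixed actions. A profile of public strategies is a \emph{perfect public equilibrium} if it induces a Nash equilibrium after every public history. Let $E(\delta)$ be the set of payoffs of such equilibria. Put
\[
V=\operatorname{co}g(A),\qquad \underline v_i=\min_{\alpha_{-i}}\max_{a_i}g_i(a_i,\alpha_{-i}),\qquad V^*=\{v\in V:v_i\geq\underline v_i\ \ \forall i\}.
\]
We say that \emph{the folk theorem holds} if each compact subset of $\inte V^*$ is contained in $E(\delta)$ for all $\delta$ close enough to one.

\begin{definition}
Let $\alpha\in\A$, and let $x:Y\to\R^n$ be bounded and Borel. The pair $(\alpha,x)$ is \emph{enforceable} if $\alpha$ is a Nash equilibrium of the one-shot game with payoffs $g_i(a)+\pi(a)\cdot x_i$.
\end{definition}

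\noindent{\bf Note:} Suppose that a perfect public equilibrium prescribes $\alpha$ after some history, with continuation payoffs $w(y)$. Then $(\alpha,\frac{\delta}{1-\delta}w)$ is enforceable. Adding constants to the transfers does not affect this.

\begin{definition}
\emph{Individual full rank} holds at $\alpha$ if, for each $i$ and $\nu_i\in\M_0(A_i)$,
\[
\pi(\nu_i,\alpha_{-i})=0\ \Rightarrow\ \nu_i=0 .
\]
\emph{Pairwise full rank} holds at $\alpha$ if, for all $i\neq j$, $\nu_i\in\M_0(A_i)$, and $\nu_j\in\M_0(A_j)$,
\[
\pi(\nu_i,\alpha_{-i})+\pi(\nu_j,\alpha_{-j})=0\ \Rightarrow\ \nu_i=0\mbox{ and }\nu_j=0 .
\]
\end{definition}

In finite games these are the usual conditions on matrix ranks, and the following result holds.

\begin{theorem}[Fudenberg, Levine, and Maskin, 1994]\label{flm}
Let $A$ and $Y$ be finite. Suppose that individual full rank holds at every pure profile, and that for each pair of players the pairwise condition holds at some profile. Then the folk theorem holds.
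\end{theorem}

Our positive result needs less than full rank. It distinguishes the target $\beta$, from which deviations are measured, from the profile $\alpha$ that the opponents actually play.

\begin{definition}
A profile $\beta\in\A$ is \emph{individually detectable at} $\alpha\in\A$ if, for each $i$ and $\mu_i\in\Delta(A_i)$,
\[
\pi(\mu_i-\beta_i,\alpha_{-i})=0\ \Rightarrow\ \mu_i=\beta_i .
\]
It is \emph{pairwise detectable at} $\alpha$ if, for all $i\neq j$, $\mu_i\in\Delta(A_i)$, $\mu_j\in\Delta(A_j)$, and $\theta_i,\theta_j\in\R$,
\[
\theta_i\,\pi(\mu_i-\beta_i,\alpha_{-i})=\theta_j\,\pi(\mu_j-\beta_j,\alpha_{-j})\ \Rightarrow\ \theta_i(\mu_i-\beta_i)=0\mbox{ and }\theta_j(\mu_j-\beta_j)=0 .
\]
It is \emph{robustly} individually or pairwise detectable if the corresponding condition holds at every $\alpha$ in some neighborhood of $\beta$.
\end{definition}

\noindent{\bf Note:} Pairwise detectability implies individual detectability. Under individual or pairwise full rank at $\alpha$, every $\beta$ is detectable at $\alpha$ in the corresponding sense.

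\noindent{\bf Note:} When $\beta$ is pure, individual detectability is the condition that McAfee and Reny (1992) impose on beliefs, applied to signal distributions. Pairwise detectability is a version of the conditions of Kandori and Matsushima (1998).

\section{Full Rank and Pure Profiles}

In this section we show that Theorem \ref{flm} fails for compact action sets, even under a stronger hypothesis.

\begin{theorem}\label{anti}
For every $n\geq2$ there is an $n$-player game with the following properties.
\begin{itemize}
\item[(i)] Each $A_i$ is a Cantor set, $Y$ is countable, and $\pi$ is continuous in total variation, with full support and likelihood ratios at most $3$.
\item[(ii)] Pairwise full rank holds at every pure profile.
\item[(iii)] $V^*$ has nonempty interior, but $E(\delta)=\{0\}$ for every $\delta\in(0,1)$.
\end{itemize}
If $n\geq3$, then $\inte V^*$ contains payoffs that are strictly positive for every player.
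\end{theorem}

We give one example for $n\geq3$ and another for $n=2$. They use the same kind of monitoring, in which a report on one player is multiplied by a sign chosen by the others.

Each action set is a product $A_i=\prod_{k\geq0}A_{i,k}$ of finite sets. Write $a_i^{<k}=(a_{i,0},\ldots,a_{i,k-1})$. Each \emph{level} $k\geq1$ has a monitored player $\iota(k)$, and every player is monitored at infinitely many levels. Level $k$ also has a \emph{mask} $\varphi_k(a)\in\{-1,1\}$, which depends only on the $k$th coordinates of players other than $\iota(k)$. Let $S_k$ be the set of possible values of $a_{\iota(k)}^{<k}$, and put
\[
\gamma_k=2^{-k},\qquad \kappa_k=4^{-k}/16 .
\]
A signal is a triple $(k,\sigma,s)$ with $k\geq1$, $\sigma\in S_k$, and $s\in\{-1,1\}$. Its probability is
\[
\pi(k,\sigma,s\mid a)=\pi_0(k,\sigma,s)\Big(1+\kappa_k\,s\,\varphi_k(a)\,{\bf 1}\{a_{\iota(k)}^{<k}=\sigma\}\Big),\qquad \pi_0(k,\sigma,s)=\frac{2^{-k}}{2|S_k|}.
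\]
Then $\frac12\pi_0\leq\pi(a)\leq\frac32\pi_0$. Signals of level at most $K$ depend on finitely many coordinates, and the remaining signals have probability $2^{-K}$. So $\pi$ has the properties in (i).

For bounded $x_i:Y\to\R$, define $\xi_{i,k}(\sigma)=\pi_0(k,\sigma,1)\,[x_i(k,\sigma,1)-x_i(k,\sigma,-1)]$. Then
\begin{equation}\label{expand}
\pi(a)\cdot x_i=\pi_0\cdot x_i+\sum_{k\geq1}\kappa_k\,\varphi_k(a)\,\xi_{i,k}(a_{\iota(k)}^{<k}),\qquad \sum_{k\geq1}\max_\sigma|\xi_{i,k}(\sigma)|\leq\pi_0\cdot|x_i| .
\end{equation}

\begin{lemma}\label{rank}
Any such $\pi$ has pairwise full rank at every pure profile.
\end{lemma}
\begin{proof}
Let $a\in A$, and suppose that $\sum_j\pi(\nu_j,a_{-j})=0$ with $\nu_j\in\M_0(A_j)$ for all $j$. Fix $i$, a level $k$ with $\iota(k)=i$, and $\sigma\neq a_i^{<k}$. Evaluate the sum at the signal $(k,\sigma,1)$. The terms with $j\neq i$ vanish, because the indicator is zero and $\nu_j$ has mass zero. The mask does not depend on $i$'s action, so the remaining term is a nonzero multiple of $\nu_i\{a_i':a_i'^{<k}=\sigma\}$. Hence this cylinder has measure zero. The cylinder with $\sigma=a_i^{<k}$ then has measure zero as well, because $\nu_i$ has mass zero. Since $k$ can be arbitrarily large, $\nu_i=0$.
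\end{proof}

If a mask has mean zero, its level says nothing about the monitored player. We therefore look for a mask whose mean is zero in equilibrium, however the players who control it are rewarded for its value. For $b,b'\in\R^2$ let
\[
\varphi(b,b')=\tfrac12\big[b_1'(b_1+b_2)+b_2'(b_2-b_1)\big],\qquad
\psi(b,b')=\tfrac12\big[b_1'(b_2-b_1)-b_2'(b_1+b_2)\big].
\]
These forms are bilinear and satisfy
\begin{equation}\label{norm}
\varphi^2+\psi^2=\tfrac12|b|^2|b'|^2 .
\end{equation}
On $\{-1,1\}^2\times\{-1,1\}^2$ they take the values $\pm1$.\footnote{The form $\varphi$ is the expression of Clauser, Horne, Shimony, and Holt (1969), up to normalization.} Let $G(c,c',\gamma)$ be the game in which two players choose $b,b'\in\{-1,1\}^2$ and receive
\[
c\varphi+\gamma\psi\qquad\mbox{and}\qquad c'\varphi-\gamma\psi .
\]
Expected payoffs depend only on the means $m,m'\in[-1,1]^2$ of their mixed actions.

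\begin{lemma}\label{gadget}
Let $\gamma>0$ and $c,c'\in\R$.
\begin{itemize}
\item[(i)] In every Nash equilibrium of $G(c,c',\gamma)$, $m=m'=0$.
\item[(ii)] If $|c|+|c'|\leq\gamma/4$ and neither player can gain more than $\eta$ by deviating, then $|\varphi(m,m')|\leq2\eta/\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\varphi$ and $\psi$ for their values at $(m,m')$. Put $(t_1,t_2,t_3,t_4)=(m_1,m_1',m_2,m_2')$, and extend this to all integers by $t_{l+4}=-t_l$. Define
\[
D_l=(c_l+\gamma)t_{l-1}+(c_l-\gamma)t_{l+1},
\]
where $c_l=c$ for odd $l$ and $c_l=c'$ for even $l$. The two payoffs are $\frac12(t_1D_1+t_3D_3)$ and $\frac12(t_2D_2+t_4D_4)$. Moreover,
\begin{equation}\label{D}
D_1^2+D_3^2=2(c^2+\gamma^2)|m'|^2,\qquad D_2^2+D_4^2=2(c'^2+\gamma^2)|m|^2 .
\end{equation}

For (i), note that in equilibrium $t_l=\sign D_l$ whenever $D_l\neq0$. Suppose that $(m,m')\neq0$. By (\ref{D}), both $m$ and $m'$ are nonzero, and $|t_l|=1$ for some $l$.

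Replacing $m$ by $\pm(m_2,-m_1)$ changes $(\varphi,\psi)$ to $\pm(\psi,-\varphi)$. Replacing $m'$ by $\pm(m_2',-m_1')$ changes it to $\pm(-\psi,\varphi)$. These deviations are unprofitable, so
\[
c\varphi+\gamma\psi\geq|c\psi-\gamma\varphi|,\qquad c'\varphi-\gamma\psi\geq|c'\psi+\gamma\varphi| .
\]
Therefore
\[
0\leq(c\varphi+\gamma\psi)(c'\varphi-\gamma\psi)+(c\psi-\gamma\varphi)(c'\psi+\gamma\varphi)=(cc'-\gamma^2)(\varphi^2+\psi^2).
\]
By (\ref{norm}), $cc'>0$. If $c,c'>0$, then $|t_l|=1$ implies that $D_{l+1}$ has the sign of $t_l$, so $t_{l+1}=t_l$. Four such steps give $t_{l+4}=t_l$, a contradiction. If $c,c'<0$, then $|t_l|=1$ implies that $D_{l-1}$ has the sign of $-t_l$, so $t_{l-1}=-t_l$. Four such steps give $t_{l-4}=t_l$, again a contradiction.

For (ii), (\ref{norm}) gives $|\varphi|\leq\min(|m|,|m'|)$. By (\ref{D}), each player's best reply therefore yields at least $\gamma|\varphi|/\sqrt2$. The actual payoffs sum to $(c+c')\varphi$. Hence $\sqrt2\,\gamma|\varphi|\leq\gamma|\varphi|/4+2\eta$, which gives the claim.
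\end{proof}

\noindent{\bf Example 1:} Let $n\geq3$ and $\iota(k)\equiv k\pmod n$. Call players $\iota(k)+1$ and $\iota(k)+2$, taken modulo $n$, the first and second members of the level $k$ pair. For these two players $A_{i,k}=\{-1,1\}^2$, and for all others $A_{i,k}$ is a singleton. Let $\varphi_k$ and $\psi_k$ be $\varphi$ and $\psi$ evaluated at the pair's $k$th coordinates. Coordinate $0$ is an effort $e_i\in\{0,1\}$. Payoffs are
\[
g_i(a)=\sum_{j\neq i}e_j-e_i+\sum_{k\geq1}\gamma_k\tau_{i,k}\psi_k(a),
\]
where $\tau_{i,k}$ is $1$ for the first member of the pair, $-1$ for the second, and $0$ otherwise.

Zero effort, with uniform play at all levels, is a static Nash equilibrium with payoff $0$. It also shows that $\underline v_i\leq0$. Keeping uniform play and varying the expected efforts over $[0,1]^n$ yields a parallelepiped in $V$. It is full-dimensional, because the linear map from efforts to payoffs has eigenvalues $n-2$ and $-2$. Thus $t(n-2)(1,\ldots,1)\in\inte V^*$ for all $t\in(0,1)$.

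We claim that $g(\alpha)=0$ for every enforceable pair $(\alpha,x)$. This implies $E(\delta)=\{0\}$. Let $B$ bound all $|x_i|$. Let $m_k,m_k'$ be the means of the level $k$ pair's $k$th coordinates, and put $\Phi_k=\varphi(m_k,m_k')$.

Different players randomize independently. So by (\ref{expand}), player $i$'s expected payoff from $a_i$, including transfers, is a constant plus
\begin{equation}\label{pay}
-e_i+\sum_{k:\tau_{i,k}\neq0}\big[c_{i,k}\varphi_k+\gamma_k\tau_{i,k}\psi_k\big]+\sum_{k:\iota(k)=i}\kappa_k\Phi_k\,\xi_{i,k}(a_i^{<k}).
\end{equation}
Here each bracket is evaluated at $a_{i,k}$ and the mean of $i$'s partner. The number $c_{i,k}$ is $\kappa_k$ times the expectation of $\xi_{i,k}(a_{\iota(k)}^{<k})$, so $|c_{i,k}|\leq B\kappa_k$.

Changing only the $k$th coordinate of $a_i$ changes the last sum in (\ref{pay}) by at most
\[
\eta_k=2B\sup_{l>k}\kappa_l|\Phi_l| .
\]
A player can replace his $k$th coordinate by any fixed value, while drawing the other coordinates as before. Consequently the level $k$ pair plays a game $G(c,c',\gamma_k)$ with $|c|,|c'|\leq B\kappa_k$, in which neither member can gain more than $\eta_k$.

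Choose $K$ such that $8B\kappa_k\leq\gamma_k$ for all $k\geq K$, and let $T=\sup_{k\geq K}|\Phi_k|\leq1$. Lemma \ref{gadget}(ii) gives
\[
|\Phi_k|\leq 2\eta_k/\gamma_k\leq4B\kappa_kT/\gamma_k\leq T/2\qquad\forall k\geq K .
\]
Thus $T=0$. Now whenever $\Phi_l=0$ for all $l>k$, we have $\eta_k=0$, and Lemma \ref{gadget}(i) gives $m_k=m_k'=0$, so that $\Phi_k=0$. By downward induction, all means are zero at every level. The last sum in (\ref{pay}) vanishes, so $e_i=0$ almost surely, and $g(\alpha)=0$. \hfill$\diamondsuit$

With two players, each mask is controlled by a single player. In the next example it is the punishments that fail.

\noindent{\bf Example 2:} Let $n=2$, and let $A_{i,k}=\{-1,1\}$ for $k\geq1$. The set $A_{1,0}$ is a singleton, and player 2's coordinate $0$ is a punishment $p\in\{0,1\}$. At odd levels $\iota(k)=2$ and $\varphi_k=a_{1,k}$. At even levels $\iota(k)=1$ and $\varphi_k=a_{2,k}$. With $h=\sum_{k\geq1}\gamma_ka_{1,k}a_{2,k}$, payoffs are
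\[
g_1=h-p,\qquad g_2=-h-p/2 .
\]
Uniform play by either player makes the mean of $h$ zero. So $\underline v=(-1,0)$, and uniform play with $p=0$ is a static equilibrium with payoff $0$. Since $h$ ranges over $[-1,1]$, the point $(-\frac34,\frac38)$ lies in $\inte V^*$.

We claim that every enforceable pair $(\alpha,x)$ with $x_1\geq0$ satisfies
\begin{equation}\label{two}
g_1(\alpha)+\pi(\alpha)\cdot x_1\geq0 .
\end{equation}
Because $g_1\geq-2$, we may assume that $\pi(\alpha)\cdot x_1\leq2$, so that $\pi_0\cdot x_1\leq4$. By (\ref{expand}), changing $a_{1,k}$ changes player 1's expected transfer by at most $8\kappa_k<2\gamma_k$. Hence if $a_{2,k}$ is almost surely constant, player 1 matches it almost surely.

Let $B$ bound $|x_2|$, and let $m_k$ be the mean of $a_{1,k}$. For odd $k$, changing $a_{2,k}$ from $\sign m_k$ to $-\sign m_k$ raises player 2's expected stage payoff by $2\gamma_k|m_k|$. It changes his expected transfer by at most $2B\sup\kappa_l|m_l|$, where the supremum is over odd $l>k$. If the first quantity were larger, then $a_{2,k}=-\sign m_k$ almost surely. Player 1 would match this, giving $m_k=-\sign m_k$, which is impossible. Thus
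\[
\gamma_k|m_k|\leq B\sup_{l>k,\ l\ {\rm odd}}\kappa_l|m_l|\qquad\mbox{for all odd }k .
\]
As in Example 1, this forces $m_k=0$ first for all large odd $k$, and then for all odd $k$. Player 2's expected transfer is therefore independent of $p$, so $p=0$ almost surely. Player 1 can then obtain at least $0$ by uniform play, which proves (\ref{two}).

Now let $v_1^-=\inf\{v_1:v\in E(\delta)\}$. Take an equilibrium with payoff $v$, initial profile $\alpha$, and continuation payoffs $w$. Applying (\ref{two}) with $x_1=\frac{\delta}{1-\delta}(w_1-v_1^-)$ gives $v_1\geq\delta v_1^-$. Taking the infimum, $v_1^-\geq0$. Player 2 can guarantee $0$, and $g_1+g_2\leq0$. So $E(\delta)=\{0\}$. \hfill$\diamondsuit$

The two examples and Lemma \ref{rank} prove Theorem \ref{anti}.

\section{Robust Detectability and the Folk Theorem}

We now return to the general model. A vector $\lambda\in\R^n$ is \emph{regular} if it has at least two nonzero coordinates. We first show that detectability delivers approximate incentives, including when transfers must balance under the weights $\lambda$.

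\begin{lemma}\label{virtual}
Let $\alpha,\beta\in\A$, let $f_i\in C(A_i)$ for each $i$, and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $\beta$ is individually detectable at $\alpha$, there is $x\in C_b(Y)^n$ such that
\begin{equation}\label{approx}
f_i(a_i)+\pi(a_i,\alpha_{-i})\cdot x_i<f_i(\beta_i)+\pi(\beta_i,\alpha_{-i})\cdot x_i+\varepsilon\qquad\forall i,\ \forall a_i\in A_i .
\end{equation}
\item[(ii)] If $\beta$ is pairwise detectable at $\alpha$ and $\lambda$ is regular, then $x$ can be chosen with $\lambda\cdot x(y)=0$ for all $y$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be $C_b(Y)^n$ in case (i), and its subspace $\{x:\lambda\cdot x\equiv0\}$ in case (ii). Let $K$ be the disjoint union of the sets $A_i$. For $x\in X$ define $F_x\in C(K)$ by
\[
F_x(a_i)=f_i(\delta_{a_i}-\beta_i)+\pi(\delta_{a_i}-\beta_i,\alpha_{-i})\cdot x_i .
\]
If no $x\in X$ satisfies (\ref{approx}), then Lemma \ref{sep} yields weights $\theta_i\geq0$ and measures $\mu_i\in\Delta(A_i)$ such that
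\begin{equation}\label{dual}
\sum_i\theta_if_i(\mu_i-\beta_i)+\sum_i\theta_i\,d_i\cdot x_i\geq\varepsilon\qquad\forall x\in X,
\end{equation}
where $d_i=\pi(\mu_i-\beta_i,\alpha_{-i})$. Since $X$ is a linear space, the second sum vanishes on $X$.

Bounded continuous functions separate the elements of $\M(Y)$. So in case (i), $\theta_id_i=0$ for all $i$. In case (ii), $\theta_id_i=0$ if $\lambda_i=0$, and $\theta_id_i/\lambda_i=\theta_jd_j/\lambda_j$ if $\lambda_i\lambda_j\neq0$. In both cases detectability gives $\theta_i(\mu_i-\beta_i)=0$ for all $i$. This contradicts (\ref{dual}).
\end{proof}

Lemma \ref{virtual} applies at $\alpha=\beta$ to every pure profile in the examples of section 4, so approximate incentives are not enough. The next lemma makes them exact. We let the transfers depend on the profile being played, and use them to pull each player toward his target.

\begin{lemma}\label{exact}
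Let $\beta\in\A$ and $r>0$.
\begin{itemize}
\item[(i)] Suppose that $\beta$ is robustly pairwise detectable and $\lambda$ is regular. Then there is an enforceable pair $(\alpha,x)$ with $\|\alpha_j-\beta_j\|\leq r$ for all $j$, and $\lambda\cdot x\equiv0$.
\item[(ii)] Suppose that $\beta$ is robustly individually detectable, and that $\beta_i$ is a pure best reply to $\beta_{-i}$ under $g_i$. Then there is an enforceable pair $(\alpha,x)$ with $\|\alpha_j-\beta_j\|\leq r$ for all $j$, and $|x_i|\leq r$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N_j(r)=\{\mu\in\Delta(A_j):\|\mu-\beta_j\|\leq r\}$, a compact convex set. By reducing $r$, we may assume that $\beta$ is detectable, in the relevant sense, at every point of $N=\prod_jN_j(r)$.

For (i), given $\alpha\in N$, apply Lemma \ref{virtual}(ii) with $\varepsilon=r^2$ and
\[
f_j(a_j)=g_j(a_j,\alpha_{-j})-\langle\delta_{a_j},\beta_j-\alpha_j\rangle .
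\]
Both sides of (\ref{approx}) are continuous in $(a_j,\alpha)$, and $A_j$ is compact. So the transfers obtained for $\alpha$ also work throughout a neighborhood of $\alpha$. Cover $N$ by finitely many such neighborhoods, and combine their transfers using a subordinate partition of unity. Since (\ref{approx}) is preserved by convex combinations, this gives a continuous map $\alpha\mapsto x^\alpha\in C_b(Y)^n$ such that $\lambda\cdot x^\alpha\equiv0$ and (\ref{approx}) holds for every $\alpha\in N$.

Define
\[
U_j(\mu;\alpha)=g_j(\mu,\alpha_{-j})+\pi(\mu,\alpha_{-j})\cdot x_j^\alpha .
\]
Integrating (\ref{approx}) against $\alpha_j$ and rearranging gives
\begin{equation}\label{pull}
\|\alpha_j-\beta_j\|^2<U_j(\beta_j;\alpha)-U_j(\alpha_j;\alpha)+r^2\qquad\forall\alpha\in N .
\end{equation}
The function $U_j$ is jointly continuous and affine in $\mu$. By Theorem \ref{fg}, there is $\alpha\in N$ such that each $\alpha_j$ maximizes $U_j(\cdot\,;\alpha)$ over $N_j(r)$. Because $\beta_j\in N_j(r)$, inequality (\ref{pull}) gives $\|\alpha_j-\beta_j\|<r$. So for every $\mu\in\Delta(A_j)$, the mixture $(1-t)\alpha_j+t\mu$ lies in $N_j(r)$ for small $t>0$. As $U_j(\cdot\,;\alpha)$ is affine, $\alpha_j$ maximizes it over all of $\Delta(A_j)$. Thus $(\alpha,x^\alpha)$ is enforceable.

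For (ii), we fix player $i$'s transfer first. Apply Lemma \ref{virtual}(i) at $\alpha=\beta$, with $f_i(a_i)=\|\delta_{a_i}-\beta_i\|$ and $\varepsilon=r/4$, and let $z$ be the resulting transfer for $i$. Since $\beta_i$ is pure, $f_i(\beta_i)=0$. By convexity of the norm, $f_i(\mu)\geq\|\mu-\beta_i\|$ for all $\mu\in\Delta(A_i)$. Choose $\tau>0$ with $\tau|z|\leq r$, put $x_i=\tau z$, and define $U_i$ using this fixed transfer. Since $\beta_i$ is a best reply under $g_i$,
\begin{equation}\label{small}
U_i(\mu;\beta)\leq U_i(\beta_i;\beta)+\tau\big(r/4-\|\mu-\beta_i\|\big)\qquad\forall\mu\in\Delta(A_i).
\end{equation}
By uniform continuity there is $\rho\in(0,r]$ such that $|U_i(\mu;\alpha)-U_i(\mu;\beta)|\leq\tau r/8$ for all $\mu$, whenever $\alpha_j\in N_j(\rho)$ for all $j\neq i$.

Now repeat the proof of (i) on $N_i(r)\times\prod_{j\neq i}N_j(\rho)$. Keep $x_i$ fixed, and construct $x_j^\alpha$ for $j\neq i$ from Lemma \ref{virtual}(i) with $\varepsilon=\rho^2$. At the fixed point $\alpha$, each $j\neq i$ plays an unconstrained best reply, as before. For player $i$ we have $U_i(\alpha_i;\alpha)\geq U_i(\beta_i;\alpha)$, so $U_i(\alpha_i;\beta)\geq U_i(\beta_i;\beta)-\tau r/4$. By (\ref{small}), $\|\alpha_i-\beta_i\|\leq r/2$. His constraint is therefore slack too, and the pair is enforceable.
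\end{proof}

To state the general result, let ${\cal B}_i$ be the set of robustly individually detectable profiles in which player $i$ plays a pure best reply. Put
\[
\underline w_i=\inf_{\beta\in{\cal B}_i}g_i(\beta),\qquad \overline w_i=\sup_{\beta\in{\cal B}_i}g_i(\beta).
\]

\begin{theorem}\label{main}
Suppose that every pure profile is a limit of robustly pairwise detectable profiles. Then each compact subset of
\[
O=\{v\in\inte V:\underline w_i<v_i<\overline w_i\ \ \forall i\}
\]
is contained in $E(\delta)$ for all $\delta$ close enough to one.
\end{theorem}
\begin{proof}
The set $O$ is open and convex. So any nonempty compact subset of $O$ lies in a set $W\subseteq O$ that is the sum of a compact convex set and a closed ball. Let $h_W(\lambda)=\max_{w\in W}\lambda\cdot w$. Following Fudenberg and Levine (1994), define the score of an enforceable pair in the direction $\lambda$ by
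\[
s(\lambda;\alpha,x)=\sum_i\lambda_i\big(g_i(\alpha)+\pi(\alpha)\cdot x_i\big)-\sup_y\lambda\cdot x(y).
\]
By Lemma \ref{selfgen} in the appendix, it suffices to find, for each unit vector $\lambda$, an enforceable pair whose score exceeds $h_W(\lambda)$.

Suppose first that $\lambda$ is regular. Since $W\subseteq\inte V$, some pure profile $a$ has $\lambda\cdot g(a)>h_W(\lambda)$. The same inequality then holds for some robustly pairwise detectable $\beta$. Lemma \ref{exact}(i) gives enforceable pairs with $\alpha$ arbitrarily close to $\beta$ and score $\lambda\cdot g(\alpha)$.

Otherwise $\lambda$ is plus or minus the $i$th coordinate vector. Since $W\subseteq O$, some $\beta\in{\cal B}_i$ has $\lambda\cdot g(\beta)>h_W(\lambda)$. Lemma \ref{exact}(ii) gives enforceable pairs with score at least $\lambda\cdot g(\alpha)-2r$, where $\alpha\to\beta$ as $r\to0$. In both cases the score exceeds $h_W(\lambda)$ when $r$ is small.
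\end{proof}

The most useful special cases are the following.

\begin{theorem}\label{cases}
\begin{itemize}
\item[(i)] If pairwise full rank holds at every mixed profile, then the folk theorem holds.
\item[(ii)] If every pure profile is robustly pairwise detectable, then the folk theorem holds with pure minmax payoffs in place of the $\underline v_i$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), ${\cal B}_i$ contains every profile in which $i$ plays a pure best reply. Hence $\underline w_i=\underline v_i$ and $\overline w_i=\max g_i$, so $O=\inte V^*$. In case (ii), ${\cal B}_i$ contains every pure profile in which $i$ plays a best reply. So $\overline w_i=\max g_i$, and $\underline w_i$ is at most the pure minmax payoff. Apply Theorem \ref{main}.
\end{proof}

\noindent{\bf Note:} Theorem \ref{main} contains Theorem \ref{flm}. In a finite game, each rank condition says that some polynomial in $\alpha$ is nonzero. If it holds at one profile, it holds on an open dense set. So robustly pairwise detectable profiles are dense. By the same argument, for a dense set of $\beta_{-i}$, individual full rank holds at and near $(a_i,\beta_{-i})$ for every $a_i$. Hence $O=\inte V^*$.

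\noindent{\bf Note:} Theorem \ref{anti} shows that ``mixed'' cannot be replaced by ``pure'' in (i). Example 1 shows that ``robustly'' cannot be omitted from Theorem \ref{main}: without it, every pure profile would qualify, and $O$ would be nonempty. Indeed, in that example a player earns at most $1$ against opponents who exert no effort, while for $n\geq4$ interior payoffs near $(n-2)(1,\ldots,1)$ exceed $1$.

Finally, the examples are exceptional. Let ${\cal P}$ be the set of maps $\pi:A\to\Delta(Y)$ that are continuous in total variation. Under the supremum over $A$ of the total variation distance, ${\cal P}$ is a complete metric space. The proof of the next result is in the appendix.

\begin{theorem}\label{generic}
If $Y$ is infinite, there is a dense $G_\delta$ subset of ${\cal P}$ on which pairwise full rank holds at every mixed profile. For $\pi$ in this set, the folk theorem holds for every continuous $g$.
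\end{theorem}

\section{Discussion}

In finite games it is enough to know what the signal reveals at the profile one wishes to support. In infinite games one must also know what it reveals at nearby mixed profiles, because exact incentives may be available only there. This stronger requirement is often easy to verify, and it places no restriction on payoffs beyond continuity.

\noindent{\bf Example 3:} Let each $A_i$ be a compact subset of a Euclidean space. Suppose that the signal is the action profile plus independent noise whose characteristic function never vanishes, such as Gaussian noise. Then $\pi(\nu)=0$ implies $\nu=0$ for $\nu\in\M(A)$, by taking Fourier transforms. As in the proof of Theorem \ref{generic}, pairwise full rank holds at every mixed profile. So the folk theorem holds for all continuous payoffs.

Finitely many signals can also suffice. Let $A_i=[0,1]$ and $y=(y_1,\ldots,y_n)$, where $y_i$ is the number of successes in two trials with success probability $a_i$, and all trials are independent. Full rank fails at every profile. Nevertheless, let $\beta$ be pure, and suppose that the equality in the definition of pairwise detectability holds at some $\alpha$. The marginal of its right side on $y_i$ is zero. Every quadratic function of $a_i$ is the expectation of a function of $y_i$, so
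\[
\theta_i\int(a_i-\beta_i)^2\,\mu_i(da_i)=0 .
\]
Thus $\theta_i(\mu_i-\beta_i)=0$, and likewise for $j$. Theorem \ref{cases}(ii) applies, again for all continuous payoffs. \hfill$\diamondsuit$

Theorem \ref{anti} leaves three questions unanswered. First, its action sets are totally disconnected, and we do not know whether full rank at pure profiles suffices when they are intervals. Second, we take expected payoffs as primitive. Fudenberg, Levine, and Maskin derive them from realized payoffs that depend on a player's own action and the signal. Theorem \ref{flm} does not need that structure, as the first note after Theorem \ref{cases} shows, but our examples do not impose it either. Third, the examples concern public strategies without communication. If players could report their realized actions, as in Kandori (2003), the masks could be revealed, and different arguments would be needed.

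\section{Appendix}

The following is the self-generation argument of Abreu, Pearce, and Stacchetti (1990) and Fudenberg and Levine (1994). We prove it in a form that allows infinite sets of actions and signals.

\begin{lemma}\label{selfgen}
Let $W=\{p+u:p\in P,\ |u|\leq r\}$, where $P\subseteq\R^n$ is nonempty, compact, and convex, and $r>0$. Suppose that for each unit vector $\lambda$ some enforceable pair satisfies $s(\lambda;\alpha,x)>h_W(\lambda)$. Then $W\subseteq E(\delta)$ for all $\delta$ close enough to one.
\end{lemma}
\begin{proof}
Scores and $h_W$ are continuous in $\lambda$. By compactness, there are $\eta>0$ and enforceable pairs $(\alpha^l,x^l)$, $l=1,\ldots,L$, such that each unit vector $\lambda$ satisfies $s(\lambda;\alpha^l,x^l)\geq h_W(\lambda)+\eta$ for some $l$. Put
\[
v_i^l=g_i(\alpha^l)+\pi(\alpha^l)\cdot x_i^l,\qquad d^l(w,y)=w-v^l+x^l(y).
\]
Let $M>0$ bound $|d^l(w,y)|$ over $l$, $w\in W$, and $y\in Y$. Take $\delta$ so large that $\varepsilon=(1-\delta)/\delta$ is at most $\min\{r/(2M),\,r\eta/M^2\}$.

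For $w\in W$, let $p$ be the nearest point of $P$, and put $u=w-p$. If $|u|\leq r/2$, let $l(w)=1$. Otherwise let $l(w)$ be the least index that works for $\lambda=u/|u|$. The function $l$ is Borel. Write $d=d^{l(w)}(w,y)$, and define the continuation payoff $w'(y)=w+\varepsilon d$.

We check that $w'(y)\in W$. If $|u|\leq r/2$, then $|u+\varepsilon d|\leq r$ by the choice of $\varepsilon$. If $|u|>r/2$, then
\[
\lambda\cdot d\leq h_W(\lambda)-s(\lambda;\alpha^{l(w)},x^{l(w)})\leq-\eta ,
\]
and so $|u+\varepsilon d|^2\leq r^2-\varepsilon r\eta+\varepsilon^2M^2\leq r^2$.

For each $i$ and $a$, with $l=l(w)$,
\[
(1-\delta)g_i(a)+\delta\,\pi(a)\cdot w_i'=w_i+(1-\delta)\big(g_i(a)+\pi(a)\cdot x_i^l-v_i^l\big).
\]
This equals $w_i$ under $\alpha^l$, and is at most $w_i$ after any deviation by $i$. Starting from $w\in W$, play $\alpha^{l(w)}$, replace $w$ by $w'(y)$, and repeat. This defines a profile of public strategies. Iterate the displayed identity, and use the boundedness of $W$. After every history, each player receives his promised payoff by conforming, and no more under any other strategy.
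\end{proof}

\noindent{\bf Proof of Theorem \ref{generic}:} For $f\in C(A)$ and $\varepsilon>0$, let ${\cal P}(f,\varepsilon)$ consist of those $\pi\in{\cal P}$ for which some $z\in C_b(Y)$ satisfies $\max_a|\pi(a)\cdot z-f(a)|<\varepsilon$. This set is open. To show that it is dense, we may rescale $f$ and add a constant, so assume that $0\leq f\leq1$.

Fix $\pi\in{\cal P}$ and $t\in(0,1)$, and put $\eta=t\varepsilon/2$. The set $\pi(A)$ is compact in total variation, so it has a finite $\eta$-net. Since $Y$ is infinite, some point $y$ has mass less than $\eta$ under every measure in the net. Choose $y'\neq y$, and an open ball around $y$ that excludes $y'$ and also has mass less than $\eta$ under these measures. Let $z:Y\to[0,1]$ be continuous, with $z(y)=1$ and $z=0$ off the ball. Then $0\leq\pi(a)\cdot z<2\eta$ for all $a$. Define
\[
\pi'(a)=(1-t)\pi(a)+t\big[f(a)\delta_y+(1-f(a))\delta_{y'}\big].
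\]
Then $\pi'\in{\cal P}$ is within $2t$ of $\pi$, and $|\pi'(a)\cdot(z/t)-f(a)|<\varepsilon$ for all $a$. So ${\cal P}(f,\varepsilon)$ is dense.

Intersect these sets over rational $\varepsilon>0$ and over $f$ in a countable dense subset of $C(A)$. By Baire's theorem, the result is a dense $G_\delta$. For $\pi$ in this set, the functions $a\mapsto\pi(a)\cdot z$ are dense in $C(A)$. Hence $\pi(\nu)=0$ implies $\nu=0$ for all $\nu\in\M(A)$.

Now suppose that $\pi(\nu_i,\alpha_{-i})+\pi(\nu_j,\alpha_{-j})=0$, where $\nu_i$ and $\nu_j$ have mass zero. Then $\nu_i\otimes\alpha_{-i}+\nu_j\otimes\alpha_{-j}=0$. The marginals of this measure on $A_i$ and $A_j$ are $\nu_i$ and $\nu_j$, so both vanish. Theorem \ref{cases}(i) completes the proof. \qed

\end{document}
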